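\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hol}{Hol}
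\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Area}{Area}

\title{On the zeta function of the canonical Laplacian of a rational map:\\ a Kronecker limit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational map $f$ of degree $d\geq2$ defines canonical metrics on the bundles $\OO(m)$ over $\p^1$. We study their Dolbeault Laplacians when the volume form is the curvature, that is, the measure of maximal entropy. For every subhyperbolic $f$ we prove that the spectral zeta function is holomorphic at zero. When the Julia set is connected we determine its value and its derivative there. For instance, if $z^2+c$ is hyperbolic with connected Julia set, then
\[
\zeta_f(0)=-1,\qquad \zeta_f'(0)=-\log2\pi-\frac14\log r(c),
\]
where $r(c)$ is the conformal radius of the Fatou set at the critical value. For hyperbolic postcritically finite maps the determinant is $2\pi$ times an algebraic number. In the quadratic case this number is given by dynamical units.
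\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Haj}, Hajli considers the Laplacian on $\OO(m)\to\p^1$ when $\OO(m)$ and $T\p^1$ carry their canonical toric metrics. These metrics are not smooth, but the eigenvalues are given by zeros of Bessel functions. From this he shows that the zeta function is holomorphic at zero and computes its derivative. The toric metrics are the canonical metrics of Zhang \cite{Zh} for one dynamical system, $z\mapsto z^d$. The aim of this article is an exact computation of this kind for rational maps whose Julia set is fractal and whose spectrum is not known.

We first recall the smooth theory. If $\lambda_1\leq\lambda_2\leq\cdots$ are the nonzero eigenvalues of the Dolbeault Laplacian of a Hermitian line bundle on a compact Riemann surface, then $\zeta(s)=\sum\lambda_j^{-s}$ continues holomorphically to $s=0$. The number $\zeta'(0)=-\log\det'\Delta$ is the analytic torsion of Ray and Singer \cite{RS}. It defines the Quillen metric, which enters the arithmetic Riemann--Roch theorem \cite{BGS,GSZ}. The basic example is an elliptic curve, with the curvature of a canonical (cubical) metric as volume form. Its torsion is given by Kronecker's limit formula.

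We make the same choice for a rational map $f$ of degree $d\geq2$. Let $F:\C^2\to\C^2$ be a homogeneous lift with $|\Res F|=1$, and let $G=\lim d^{-k}\log\|F^k\|$. The canonical metrics on $\OO(m)$ and $T\p^1$ are
\[
\|P\|=|P|\,e^{-mG},\qquad \|\partial/\partial z\|=e^{-2G(1,z)}.
\]
The curvature of $\OO(1)$ is the measure of maximal entropy $\mu$, whose support is the Julia set $J$. Let $\Delta_{f,m}$, $m\geq 0$, be the operator on sections of $\OO(m)$ with Rayleigh quotient
\begin{equation}\label{rayleigh}
\frac1\pi\int_{\p^1}\Bigl\|\frac{\partial u}{\partial\bar z}\Bigr\|^2dx\,dy\ \Big/\int_{\p^1}\|u\|^2d\mu .
\end{equation}
Let $\zeta_{f,m}$ be its zeta function, and put $\Delta_f=\Delta_{f,0}$, $\zeta_f=\zeta_{f,0}$. This is not the operator of \cite{Haj}, where the volume form comes from the metric on $T\p^1$. We use $\mu$ because it respects the dynamics: $f^*\mu=d\cdot\mu$.

For $f=z^d$ one has $\zeta_f=2\zeta_\Q$, where $\zeta_\Q$ is the Riemann zeta function. For a Latt\`es map, $\zeta_f$ is a multiple of an Epstein zeta function. For all other maps $\mu$ is singular, and the classical heat expansion is not available.

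Recall that $f$ is \emph{subhyperbolic} if every critical orbit is finite or converges to an attracting cycle. It is \emph{hyperbolic} if moreover $J$ contains no critical point. Every postcritically finite map is subhyperbolic and has connected Julia set. Let $L(f)=\int\log\|f'\|\,d\mu$ be the Lyapunov exponent, $e_c$ the local degree of $f$ at $c$, and $\gamma$ Euler's constant. For subhyperbolic $f$ with connected $J$ we use the following quantities.

\begin{enumerate}
\item Every Fatou component $V$ is simply connected. For $x\in V$ let $r(x)=\|\psi'(0)\|$, where $\psi:\D\to V$ is a Riemann map with $\psi(0)=x$. This is the conformal radius in the canonical metric.

\item In Riemann coordinates, $f:V\to f(V)$ is a Blaschke product $B$. Counting the zeros of $B'$ with multiplicity, put
\begin{equation}\label{defb}
b(V)=\int_{|z|=1}(1+|B'|)\log|B'|\,\frac{d\theta}{2\pi}
+\sum_{z\in\D,\ B'(z)=0}\log\bigl((1-|z|^2)(1-|B(z)|^2)\bigr).
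\end{equation}
This vanishes if $V$ contains no critical point, and equals $(e+1)\log e$ for $B=z^e$.

\item Let $c\in J$ be a critical point, of local degree $e$. Some iterate $f^k$ sends $f(c)$, with local degree $l$, to a repelling point of period $p$ and multiplier $\lambda$. Put $D_c=lp\log d/\log|\lambda|$. This is the local dimension of $\mu$ at $f(c)$. Let $a_c$ be the canonical norm of the leading Taylor coefficient $f^{(e)}(c)/e!$. Put
\[
j_c=(e+1)\log e+\Bigl(1-\frac1e\Bigr)\log a_c
+\frac{e-1/e}{D_c}\Bigl(\beta_c+\gamma+\frac{\log d}{d-1}\Bigr).
\]
The constant $\beta_c$, defined in \eqref{defbeta}, depends only on $e$ and on the germ of $\mu$ at $f(c)$ in a linearizing coordinate of norm one.
\end{enumerate}

\begin{theorem}\label{main}
Let $f$ be subhyperbolic. For every $m\geq0$ the series $\zeta_{f,m}(s)$ converges for $\Re s>1$, continues meromorphically to a half-plane $\Re s>-\delta$ with $\delta>0$, and is holomorphic at $0$. If $J$ is connected, then
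\begin{align}
\zeta_f(0)&=-1+\frac1{6(d-1)}\sum_{c\in J}\frac{e_c-1/e_c}{D_c},\label{value}\\
\zeta_f'(0)&=-\log2\pi+\frac1{6(d-1)}\Bigl[\sum_Vb(V)-2(d+1)L(f)\notag\\
&\hspace{4.3cm}-\sum_{c\notin J}(e_c-1)\log\bigl(r(c)\,r(f(c))\bigr)+\sum_{c\in J}j_c\Bigr].\label{derivative}
\end{align}
Here $c$ runs over the critical points and $V$ over the Fatou components.
\end{theorem}

The next theorem gives the dependence on $m$. Let $\Gram_m$ be the Gram determinant of $1,z,\dots,z^m$ for the norm $\int\|u\|^2d\mu$. Let $k_f$ be the constant term of the Laurent expansion of $\zeta_f$ at $s=1$.

\begin{theorem}\label{RR}
Let $f$ be subhyperbolic with connected Julia set. For every $m\geq0$,
\begin{align*}
\zeta_{f,m}(0)&=\zeta_f(0)-m+m\,\frac{L(f)}{\log d},\\
\zeta_{f,m}'(0)+\log\Gram_m&=\zeta_f'(0)+m\Bigl(\frac{k_f}2-\gamma\Bigr).
\end{align*}
\end{theorem}

The left side of the second formula is the logarithm of the squared Quillen norm of $1\wedge z\wedge\dots\wedge z^m$. So this is a metric Riemann--Roch formula in which all the data are canonical.

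The limit formulas of Lerch and Kronecker produce cyclotomic and elliptic units. Theorem \ref{main} has a similar consequence for postcritically finite maps.

\begin{corollary}\label{units}
\begin{enumerate}
\item[(i)] Let $f\in\overline\Q(z)$ be hyperbolic and postcritically finite. There are an integer $N\geq1$ and $\epsilon\in\overline\Q^\times$ such that
\[
\zeta'_{f^g}(0)=-\log2\pi+\frac1N\log|g(\epsilon)|\qquad\text{for all }g\in\mathrm{Gal}(\overline\Q/\Q).
\]
\item[(ii)] If $f=z^d+c$ is hyperbolic with connected Julia set, then $\det'\Delta_f=2\pi\,r(c)^{(d+1)/(6d)}$, and $r(c)$ is the Euclidean conformal radius.
\item[(iii)] If $0$ has exact period $n$ under $f=z^2+c$, then
\[
{\det}'\Delta_f=2\pi\,\bigl|2^{n-1}f(0)f^2(0)\cdots f^{n-1}(0)\bigr|^{-1/2},
\]
and each $f^j(0)$ with $0<j<n$ is an algebraic unit.
\end{enumerate}
\end{corollary}

For example, $\det'\Delta_{z^2-1}=\pi\sqrt2$. Some hypothesis on the critical orbits is necessary in Theorem \ref{main}, as the next result shows.

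\begin{proposition}\label{sharp}
Let $f=z^2+c$, and suppose that $c$ lies in a compact invariant subset of $J$ on which $f$ is expanding. Then $\zeta_f(s)$ has a limit as $s\downarrow0$ if and only if $\chi=\lim\frac1k\log|(f^k)'(c)|$ exists. The limit is then $-1+\chi/(4\log2)$. There are such parameters $c$ for which $\chi$ does not exist.
\end{proposition}

Formula \eqref{derivative} is completely explicit for hyperbolic maps. We have no closed form for $\beta_c$ or $k_f$ in general, nor for $\zeta_f'(0)$ when $J$ is disconnected.

Operators such as $\Delta_f$ are called Kre\u{\i}n--Feller operators; see \cite{KN} for the growth of their eigenvalues. For other Laplacians on fractals, meromorphic continuation is known for certain symmetric self-similar sets \cite{DGV,ST}, and determinants have been computed when spectral decimation lists the eigenvalues \cite{CTT}.

Our method does not use the eigenvalues. It uses the Brownian loop measure of Lawler and Werner \cite{LW}, whose relation with determinants is developed in \cite{LeJ,APPS}. The relation $f^*\mu=d\cdot\mu$ expresses $(d-d^s)\zeta_f(s)$ as an integral over the loops with nontrivial monodromy under $f$. At $s=0$, apart from local terms, this integral only records whether a loop meets $J$. It can then be evaluated by anomaly formulas for \emph{smooth} metrics (Theorem \ref{covering}). That evaluation is close in spirit to the computations of determinants on branched covers in \cite{KK,Kal}. For a map with two critical values it is closely related to the formula of Wang and Xue \cite{WX} for the mass of loops of given winding number that meet a continuum.

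Section \ref{sec2} constructs the Laplacian of a H\"older admissible metric and proves a trace formula. Section \ref{sec3} proves the covering formula and applies it, first for $m=0$ and then for $m\geq1$. The probabilistic estimates are in the appendix.

\section{The Laplacian of an admissible metric on $\p^1$}\label{sec2}

We give $\p^1$ the round metric of area $4\pi$. Its area element is $dv$, its Laplacian is $\nabla^2\leq0$, and its balls are $\B(x,r)$. Put $\omega=dv/4\pi$ and $dd^cu=\frac1{2\pi}\nabla^2u\,dv$. For lifts $\tilde x,\tilde y\in\C^2$ of norm one, put $[x,y]=|\tilde x\wedge\tilde y|$.

\subsection{H\"older admissible metrics}

\begin{definition}
A continuous function $\vf$ on $\p^1$ is \emph{H\"older admissible} if $\nu=\omega+dd^c\vf$ is a positive measure and $\nu(\B(x,r))\leq Cr^\alpha$ for some $C$ and $\alpha\in(0,1)$. A \emph{smoothing} of $\vf$ is a sequence of smooth H\"older admissible functions $\vf_k$, with $C$ and $\alpha$ independent of $k$, that converges uniformly to $\vf$.
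\end{definition}

We write $\nu_k=\omega+dd^c\vf_k$. The heat flow gives a smoothing for which every $\nu_k$ has a strictly positive density. We call such a smoothing \emph{positive}. The function $\vf$ defines the metric $\|\cdot\|_{FS}\,e^{-m\vf}$ on $\OO(m)$, whose curvature is $m\nu$.

\begin{example}
The function $\vf_f=G-\log\|\cdot\|$ is H\"older continuous and its measure is $\mu$ \cite{DS}. Hence it is H\"older admissible. DeMarco's capacity formula \cite{DeM} states that
\[
\iint\bigl(\log[x,y]-\vf_f(x)-\vf_f(y)\bigr)d\mu\,d\mu=-\frac{\log|\Res F|}{d(d-1)}=0 .
\]
Since $\int\log[x,y]\,d\mu(y)=\vf_f(x)-\int\vf_f\,\omega-\frac12$, this means
\begin{equation}\label{energy}
\int\vf_f\,(\omega+\mu)=-\frac12 .
\end{equation}
\end{example}

For any H\"older admissible $\vf$, define the eigenvalues of $\Delta_{\vf,m}$ by the min-max principle on the Sobolev space $H^1(\p^1,\OO(m))$, using \eqref{rayleigh} with $\nu$ in place of $\mu$. If $\nu$ is smooth and positive, this is the usual Dolbeault Laplacian for the area form $4\pi\nu$. We write $Z_{\vf,m}(t)=\sum e^{-t\lambda_j}$, including the zero eigenvalues, and $\zeta_{\vf,m}$ for the zeta function.

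\begin{lemma}\label{spectrum}
The eigenvalues are finite and tend to infinity, and $0$ has multiplicity $m+1$. Each eigenvalue is the limit of the corresponding eigenvalue along any smoothing.
\end{lemma}

\begin{proof}
The measures $e^{-2m\vf_k}\nu_k$ have bounded Riesz energies of every order less than $\alpha$. So for small $\eta>0$ they are bounded in $H^{-1+3\eta}$, and they converge to $e^{-2m\vf}\nu$ in $H^{-1+2\eta}$. Multiplication is continuous from $H^{1-\eta}\times H^{1-\eta}$ to $H^{1-2\eta}$. Hence the denominator of \eqref{rayleigh} is a compact form on $H^1$, and it converges in norm along the smoothing. The numerator also converges in norm.

Since $\nu$ has no atoms, the denominator has infinite rank and is definite on holomorphic sections. By ellipticity, the sum of numerator and denominator is equivalent to the squared $H^1$ norm. The lemma follows from the spectral theorem for compact operators.
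\end{proof}

\begin{example}\label{circle}
Let $f=z^d$, so that $\mu$ is the Haar measure of the unit circle. The trace $z^k$ has a holomorphic extension if $0\leq k\leq m$. If $k<0$, the minimizing extension is $\bar z^{|k|}$ inside the circle and $z^k$ outside, with eigenvalue $|k|$. If $k>m$, the eigenvalue is $k-m$ by symmetry. So $\zeta_{f,m}=2\zeta_\Q$ and $\Gram_m=1$ for all $m$. In particular $\zeta_f'(0)=-\log2\pi$.
\end{example}

\subsection{The Quillen metric, a reminder}

Put
\begin{equation}\label{defPhi}
\Phi_{\vf,m}(s)=\zeta_{\vf,m}(s)-\zeta_{\vf,0}(s)-\frac m2\,s\,\zeta_{\vf,0}(s+1).
\end{equation}
The purpose of the last term is to remove the entropy of $\nu$ from the anomaly formula. This entropy is infinite when $\nu$ is singular.

\begin{proposition}\label{smoothRR}
If $\nu$ is smooth and positive, then
\[
\Phi_{\vf,m}'(0)+\log\Gram_m(\vf)=-m(m+1)\int\vf\,(\omega+\nu)+C_m,
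\]
where $C_m$ depends only on $m$.
\end{proposition}

\begin{proof}
Let $\vf$ and the volume form $\varrho\,\omega$ vary independently, and let $Q_m=\zeta'(0)+\log\Gram_m$. The anomaly formulas of \cite{BGS} read
\[
\delta Q_m=-2m\int\delta\vf\,\Bigl(m\nu+\frac12c_1(T\p^1)\Bigr)
+\int\delta\log\varrho\,\Bigl(\frac m2\nu+\frac16c_1(T\p^1)\Bigr).
\]
First move the potential from $0$ to $\vf$ with $\varrho=1$, so that $c_1(T\p^1)=2\omega$. Then move $\varrho$ to $\nu/\omega$. Up to a constant depending on $m$,
\[
Q_m-Q_0=-m^2\int\vf\,(\omega+\nu)-2m\int\vf\,\omega+\frac m2\int\log\varrho\,d\nu .
\]
By \cite{Mor,Ste}, the constant term of $\zeta_{\vf,0}$ at $s=1$ equals $\int\log\varrho\,d\nu+2\int\vf\,(\nu-\omega)$ up to an absolute constant. Subtracting $m/2$ times this gives the result.
\end{proof}

\subsection{A trace formula}

Let $\PP_x^T$ be the Brownian bridge measure from $x$ to $x$ in time $T$ for the generator $\nabla^2$. Its total mass is the heat kernel $p_T(x,x)$. The Brownian loop measure is
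\[
\Lambda=\int_0^\infty\Lambda^T\,\frac{dT}T,\qquad \Lambda^T=\int\PP_x^T\,dv(x).
\]
We regard it as a measure on oriented loops without root or parametrization. The duration $T(\ell)$ is recovered from the quadratic variation. We use two standard properties \cite{LW,APPS,WX}. The loop measure of a Riemannian surface depends only on its conformal class. The loop measure of an open subset is the restriction to the loops contained in that subset.

For smooth $\vf$ let $A(\ell)=\int_0^T(\nu/\omega)(\ell(t))\,dt$. We call $A$ the \emph{clock} of $\nu$. Let $\Hol(\ell)$ be the holonomy along $\ell$ of the Chern connection of $\OO(1)$. The following lemma is proved in the appendix.

\begin{lemma}\label{clock}
For every H\"older admissible $\vf$ there are functions $A\geq0$ and $\Hol$ on loops with the following properties.
\begin{enumerate}
\item[(a)] Along any smoothing, $A_k\to A$ and $\Hol_k\to\Hol$ in $\Lambda^T$-measure. If $\ell$ avoids the support of $\nu$, then $A(\ell)=0$ and $\Hol(\ell)$ is the holonomy of the flat connection on the complement of the support.
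\item[(b)] There is $\beta>0$ such that, for $T\leq1$,
\[
\PP^T_x(A^2)\lesssim T^{\alpha-1},\qquad \Lambda^T(A^2)\lesssim T^{\alpha/2},\qquad \Lambda^T(1-\Re\Hol^m)\lesssim T^\beta .
\]
\item[(c)] For $T\geq1$ we have $\Lambda^T\bigl((A-T)^2\bigr)\lesssim T$. In particular $\Lambda^T(A\leq T/2)\lesssim1/T$.
\end{enumerate}
The bounds are uniform along a smoothing.
\end{lemma}

We also use the Gaussian bound
\begin{equation}\label{gauss}
\PP_x^T\bigl(\ell\not\subset\B(x,r)\bigr)\lesssim T^{-1}e^{-cr^2/T}\qquad(T\leq1).
\end{equation}

\begin{proposition}\label{trace}
For every continuous function $\chi$ with compact support in $(0,\infty)$,
\[
\int\chi(A)\,\Re\Hol^m\,d\Lambda=\int_0^\infty\chi(t)\,e^{-mt/2}Z_{\vf,m}(t)\,\frac{dt}t .
\]
Moreover $Z_{\vf_k,m}\to Z_{\vf,m}$ locally uniformly on $(0,\infty)$ along any smoothing.
\end{proposition}

\begin{proof}
Suppose first that $\nu$ is smooth and positive, and compute $\Lambda$ in the metric with area form $4\pi\nu$. Then $A$ is the duration. The Bochner--Kodaira identity gives $\Delta_{\vf,m}=\nabla^*\nabla-m/2$, and the assertion is the Feynman--Kac--It\^o formula.

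Now take a positive smoothing of a general $\vf$. By Lemma \ref{clock}(b) and (c), the eigenvalues of $\Delta_{\vf_k,0}$ satisfy
\[
\sum_j(1+\lambda_j)^{-2}=\int A_k^2e^{-A_k}d\Lambda\lesssim1 .
\]
Also $Z_{\vf_k,m}\leq e^{mt/2}Z_{\vf_k,0}$. So the heat traces are bounded uniformly in $k$ for each $t>0$, and by Lemma \ref{spectrum} they converge locally uniformly. On the other side, $\Lambda^T(|\chi(A_k)|)\lesssim\min(T^{\alpha/2},1/T)$, and we pass to the limit by dominated convergence. Once the formula is known for all $\vf$, the same argument applies to any smoothing.
\end{proof}

Long loops do not distinguish between clocks:

\begin{lemma}\label{change}
Let $W$ be a bounded function on loops with $\int_{T\leq1}|W|\,d\Lambda<\infty$. Then
\[
\lim_{a\downarrow0}\int|W|\,\bigl|e^{-aA}-e^{-aT}\bigr|\,d\Lambda=0 .
\]
\end{lemma}

\begin{proof}
For $T\leq1$ use dominated convergence. For $T\geq1$, Lemma \ref{clock}(c) gives
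\[
\Lambda^T\bigl(|e^{-aA}-e^{-aT}|\bigr)\lesssim a\sqrt T\,e^{-aT/2}+\min(a,1/T).
\]
The integral of this against $dT/T$ over $T\geq1$ is $O(\sqrt a)$.
\end{proof}

\section{Regularization of the zeta function}\label{sec3}

\subsection{Loops and branched coverings}

Almost every loop $\ell$ avoids the critical values of $f$, and so has $d$ lifts. Let $w(\ell)$ be the number of lifts that are not closed. Away from the critical values, $f$ is a Riemannian covering for a pulled-back metric, and closed bridges upstairs are exactly the closed lifts of bridges downstairs. By conformal invariance,
\begin{equation}\label{push}
f_*\Lambda=(d-w)\,\Lambda .
\end{equation}
A loop with $w\neq0$ does not lie in any ball free of critical values. Let $\delta(x)$ be the distance from $x$ to the critical values. By \eqref{gauss}, Lemma \ref{clock}(b) and H\"older's inequality, $\PP_x^T(wA^s)\lesssim T^{s\alpha/2-1}e^{-c\delta(x)^2/T}$. Hence
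\begin{equation}\label{wsmall}
\Lambda^T(wA^s)\lesssim T^{s\alpha/2}\qquad(0<s\leq1,\ T\leq1).
\end{equation}

Let $\mathcal U$ be a finite union of analytic Jordan domains $U$ with disjoint closures. Assume that $\mathcal U$ contains all the critical values, and that every component $V$ of $f^{-1}(\mathcal U)$ is simply connected. Define $b(V)$ by \eqref{defb}. Let $r_U$ and $r_V$ be the conformal radii in the canonical metric.

\begin{theorem}\label{covering}
There is an absolute constant $C_0$ such that, for every rational map $f$ of degree $d\geq 2$ and every such $\mathcal U$, the limit
\[
\mathcal E(\mathcal U)=\lim_{a\downarrow0}\Bigl[\int_{\ell\not\subset\mathcal U}w\,e^{-aT}d\Lambda+(d-1)\log a\Bigr]
\]
exists and equals
\[
\log d+(d-1)C_0+\frac16\Bigl[\sum_Vb(V)-2(d+1)L(f)-\sum_c(e_c-1)\log\bigl(r_V(c)\,r_U(f(c))\bigr)\Bigr].
\]
\end{theorem}

\begin{proof}
The loops with $w\neq0$ and $\ell\not\subset\mathcal U$ have diameter bounded below. By \eqref{gauss} and Lemma \ref{change}, we may replace $T$ by the duration $T_h$ in any smooth conformal metric $h$ of area $4\pi$.

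Choose Riemann maps $\psi_U$ and $\psi_V$. Write $\psi_U^*h=e^{2u_U}|dz|^2$ and $\psi_V^*h=e^{2u_V}|dz|^2$. When $f(V)=U$, put $B=\psi_U^{-1}\circ f\circ\psi_V$. Let $\tau$ be the convolution of $\log|B'|$ with a radial mollifier of small radius $\varepsilon$. Then $\tau=\log|B'|$ outside the $\varepsilon$-discs about the points $z_c=\psi_V^{-1}(c)$. The Laplacian of $\tau$, viewed as a measure $\mathcal N$ on $\D$, tends to $2\pi\sum(e_c-1)\delta_{z_c}$ as $\varepsilon\to0$. Define a smooth metric $\tilde h$ on $\p^1$ by
\[
\psi_V^*\tilde h=e^{2\tilde u}|dz|^2,\qquad \tilde u=u_U\circ B+\tau,
\]
on each $V$, and by $\tilde h=f^*h$ elsewhere.

\medskip
\noindent\emph{Step 1: reduction to smooth determinants.} By \eqref{push}, the integral of $we^{-aT_h}$ over $\ell\not\subset\mathcal U$ is
\[
\lim_{t\downarrow0}\Bigl[d\int_{\ell\not\subset\mathcal U,\ T_h>t}e^{-aT_h}d\Lambda
-\int_{\ell\not\subset f^{-1}\mathcal U,\ T_{f^*h}>t}e^{-aT_{f^*h}}d\Lambda\Bigr].
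\]
In the second integral, $T_{f^*h}=T_{\tilde h}$ except on the set $\mathcal S$ of loops that meet an $\varepsilon$-disc and leave $f^{-1}\mathcal U$. These loops have diameter bounded below, and $\Lambda^T(\mathcal S)\to1$ exponentially as $T\to\infty$. Lemma \ref{change} and Frullani's integral give
\[
\int_{\mathcal S}\bigl(e^{-aT_{f^*h}}-e^{-aT_{\tilde h}}\bigr)d\Lambda\longrightarrow\log\frac{\Area(\tilde h)}{4\pi d}\qquad(a\downarrow0).
\]
With $T_{\tilde h}$ in place of $T_{f^*h}$, the limit in $t$ becomes $\int_0^\infty e^{-at}\Theta(t)\,dt/t$, where
\[
\Theta=d\,(Z_h-Z_{\mathcal U,h})-(Z_{\tilde h}-Z_{f^{-1}\mathcal U,\tilde h}).
\]
Here the $Z$'s are heat traces on $\p^1$ and Dirichlet heat traces on the indicated domains. The heat coefficients of each difference are local integrals over the complement of the domain and over its boundary. There $f$ is a local isometry of degree $d$, so all the heat coefficients of $\Theta$ vanish. The integral is therefore the corresponding combination of the numbers $-\log\det(\Delta+a)$.

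Put $S(h)=-\log(\det'\Delta_h/\Area(h))$ and $S_U(h)=-\log\det\Delta_{U,h}$. Letting $a\downarrow0$ gives
\begin{equation}\label{step1}
\mathcal E(\mathcal U)=\log d-(d-1)\log4\pi+d\,S(h)-S(\tilde h)+\sum_V\bigl(S_V(\tilde h)-e_V\,S_{f(V)}(h)\bigr),
\end{equation}
where $e_V$ is the degree of $f$ on $V$.

\medskip
\noindent\emph{Step 2: anomalies.} Write $\tilde h=e^{2\sigma}h$, and let $K$ and $\tilde K=f^*K-\mathcal N$ be the curvature measures of $h$ and $\tilde h$. The formulas of Polyakov and Alvarez (see \cite{OPS}) are
\begin{align*}
S(\tilde h)-S(h)&=\frac1{12\pi}\int\sigma\,(K+\tilde K),\\
S_U(h)&=S_\D+\frac{P(u_U)}{12\pi}+\frac1{4\pi}\int_{\partial\D}\partial_nu_U\,d\theta,
\qquad P(u)=\int_\D|\nabla u|^2+2\int_{\partial\D}u\,d\theta,
\end{align*}
where $S_\D$ is the value for the flat unit disc.

Fix $V$, and write $u=u_{f(V)}$ and $e=e_V$. On the unit circle $\partial_n\tau=|B'|-1$. Hence $\int\partial_n\tilde u\,d\theta=e\int\partial_nu\,d\theta+2\pi(e-1)$, and Green's formula gives
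\begin{align*}
\int_\D\nabla(u\circ B)\cdot\nabla\tau&=e\int_{\partial\D}u\,d\theta-\int_{\partial\D}u\circ B\,d\theta-\int(u\circ B)\,\mathcal N,\\
\int_\D|\nabla\tau|^2&=\int_{\partial\D}(|B'|-1)\log|B'|\,d\theta-\int\tau\,\mathcal N .
\end{align*}
Since $\int|\nabla(u\circ B)|^2=e\int|\nabla u|^2$, we get
\[
P(\tilde u)-eP(u)=\int_{\partial\D}(1+|B'|)\log|B'|\,d\theta-\int(2u\circ B+\tau)\,\mathcal N .
\]
On $V$ we have $\sigma=u\circ B+\tau-u_V$. By Riemann--Hurwitz, $\sum_V(e_V-1)=2d-2$. So \eqref{step1} becomes
\begin{align*}
\mathcal E(\mathcal U)={}&\log d+(d-1)\bigl(S(h)+C\bigr)-\frac1{12\pi}\int\sigma\,(K+f^*K)\\
&+\frac1{12\pi}\sum_V\Bigl[\int_{\partial\D}(1+|B'|)\log|B'|\,d\theta-\int(u_V+u_{f(V)}\circ B)\,\mathcal N\Bigr],
\end{align*}
with $C$ absolute. Let $\varepsilon\to0$. Then $\sigma\to\log\|f'\|_h$ in $L^1$. Also $u_V(z_c)=\log r_V^h(c)-\log(1-|z_c|^2)$, where $r^h$ is the conformal radius measured in $h$, and similarly for $u_U$. Thus
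\begin{align*}
\mathcal E(\mathcal U)={}&\log d+(d-1)\bigl(S(h)+C\bigr)-\frac1{12\pi}\int\log\|f'\|_h\,(K+f^*K)\\
&+\frac16\Bigl[\sum_Vb(V)-\sum_c(e_c-1)\log\bigl(r^h_V(c)\,r^h_U(f(c))\bigr)\Bigr].
\end{align*}
If $h$ is multiplied by a constant $e^{2t}$, then $S(h)$ increases by $2t/3$ and the last sum by $4(d-1)t$. The right side does not change, so the formula holds for $h$ of any area.

\medskip
\noindent\emph{Step 3: the canonical metric.} Take $h=\frac14e^{-4\vf_k}h_{\rm round}$, where $\vf_k$ is a smoothing of $\vf_f$. These metrics converge uniformly to the canonical metric, and $K=4\pi\nu_k$. By Polyakov's formula and \eqref{energy}, $S(h)$ tends to an absolute constant.

The measures $K+f^*K$ tend to $4\pi(d+1)\mu$. They give mass $O(r^\alpha)$ to balls of radius $r$, uniformly in $k$, and $\log\|f'\|$ has only logarithmic singularities. So the integral tends to $4\pi(d+1)L(f)$.
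\end{proof}

For a loop in $\C^*$, let $n(\ell)$ be its winding number about $0$ and let $|\ell|=\max_\ell|z|$. Apply the theorem to $z^e$ and $\mathcal U=\{|z|<\rho\}\cup\{|z|>2\}$, for two values of $\rho<1$, and subtract. This gives
\begin{equation}\label{winding}
e\,\Lambda\bigl(e\nmid n(\ell),\ \rho_1\leq|\ell|<\rho_2\bigr)=\kappa_e\log\frac{\rho_2}{\rho_1},\qquad\kappa_e=\frac{e-1/e}6,
\end{equation}
in agreement with \cite{WX}.

\subsection{The functional equation}

From now on $A$ and $\Hol$ are those of $\vf_f$, and $Z_m=Z_{\vf_f,m}$. Let $\vf_k$ be a positive smoothing of $\vf_f$. For $\tilde x$ of norm one put $\tilde\vf_k(x)=\frac1d\bigl(\vf_k(f(x))+\log\|F(\tilde x)\|\bigr)$. This is another smoothing of $\vf_f$, with measures $\tilde\nu_k=f^*\nu_k/d$. The two clocks satisfy $A_k(f\circ\ell)=d\,\tilde A_k(\ell)$. In the limit,
\begin{equation}\label{equiv}
A(f\circ\ell)=d\,A(\ell)\qquad\text{for almost every }\ell .
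\end{equation}
Put
\[
R(t)=d\,Z_0(t)-Z_0(t/d).
\]
By \eqref{push}, \eqref{equiv} and Proposition \ref{trace}, \emph{the measure $R(t)\,dt/t$ is the image of $w\one_{A>0}\Lambda$ under $A$.}

\begin{proposition}\label{functional}
For every $f$, the series $\zeta_f$ converges for $\Re s>1$ and continues meromorphically to $\Re s>0$, where
\begin{equation}\label{FE}
\Gamma(s)(d-d^s)\,\zeta_f(s)=\int_0^\infty\bigl(R(t)-(d-1)\bigr)t^{s-1}dt .
\end{equation}
It has a simple pole at $s=1$ with residue $2L(f)/\log d$.
\end{proposition}

\begin{proof}
Since $R\geq0$, we have $Z_0(t/d)\leq d\,Z_0(t)$, so $Z_0(t)=O(1/t)$ as $t\to0$. This gives the convergence, and \eqref{FE} for $\Re s>1$. The function $R-(d-1)$ decays exponentially at infinity. By \eqref{wsmall} and Lemma \ref{clock}(c), the integral converges for $\Re s>0$.

It remains to show that $\int_0^\infty(R-(d-1))\,dt=-2dL(f)$. Let $R_k(t)=d\,Z_{\vf_k,0}(t)-Z_{\tilde\vf_k,0}(t/d)$. Then $R_k\,dt/t$ is the image of $w\Lambda$ under $A_k$. We have $R_k\to R$ locally uniformly, with uniform exponential decay of $R_k-(d-1)$. Moreover $\int_0^tR_k\lesssim t^{1/2}$, by \eqref{wsmall} with $s=1/2$. So it suffices to find the limit of $\int(R_k-(d-1))\,dt$.

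For a smooth probability measure $\nu=\omega+dd^c\vf$, the Green function of $-\frac12dd^c$ with $\nu$-mean zero is
\[
\G_\nu(x,y)=-2\log[x,y]+2\vf(x)+2\vf(y)+c(\vf).
\]
The constant $c(\vf)$ has the same limit along all smoothings of $\vf_f$. The Green function $\G_a$ of $-\frac12dd^c+af^*\nu_k$ equals $1/(ad)+\G_{\tilde\nu_k}+O(a)$. Compute $\Lambda$ in the metric of $\nu_k$ and lift each bridge. Since $w$ counts the lifts joining distinct points of a fibre,
\[
\int_0^\infty R_k(t)e^{-at}dt=\int\sum_{\substack{y,y'\in f^{-1}(x)\\ y\neq y'}}\G_a(y,y')\,d\nu_k(x).
\]
Letting $a\downarrow0$ gives
\[
\int_0^\infty\bigl(R_k-(d-1)\bigr)dt=d\int\sum_{\substack{f(y')=f(y)\\ y'\neq y}}\G_{\tilde\nu_k}(y,y')\,d\tilde\nu_k(y).
\]
We have $\sum_{f(y')=x'}\G_{\tilde\nu_k}(y,y')=\G_{\nu_k}(f(y),x')$, because both sides have the same $dd^c$ in $y$ and $\tilde\nu_k$-mean zero. Let $x'\to f(y)$. The inner sum above equals
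\[
-2\log\|f'(y)\|_{\rm round}+4\vf_k(f(y))-4\tilde\vf_k(y)+c(\vf_k)-c(\tilde\vf_k).
\]
Its integral against $\tilde\nu_k$ tends to $-2L(f)$.
\end{proof}

To reach $s=0$ we need to know that a loop which meets $J$ rarely has a very small clock. We use the following condition.

\begin{quote}
(ES) There are $r_0,C>0$ and $\theta_0<1$ such that, for all $y\in J$ and $k\geq1$, each component of $f^{-k}(\B(y,r_0))$ has diameter at most $C\theta_0^k$.
\end{quote}

Subhyperbolic maps satisfy (ES), because they expand an orbifold metric near $J$ \cite[\S19]{Mil}. The polynomials of Proposition \ref{sharp} are semi-hyperbolic, so they satisfy it too \cite{CJY}. The next lemma is proved in the appendix.

\begin{lemma}\label{accum}
Assume {\rm(ES)}. Let $W\geq0$ be bounded, with $\Lambda^T(W)\lesssim T^\beta$ for $T\leq1$ and some $\beta>0$. Then for some $\delta>0$
\[
\int_{\ell\cap J\neq\emptyset,\ A\leq1}W\,A^{-\delta}\,d\Lambda<\infty .
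\]
In particular, for almost every $\ell$, we have $A(\ell)>0$ if and only if $\ell$ meets $J$.
\end{lemma}

By \eqref{gauss}, the lemma applies to any bounded $W\geq0$ supported on loops whose diameter is bounded below.

\subsection{Application: the zeta function of $\Delta_{f,m}$ at zero}

\subsubsection{The case $m=0$}

We prove Theorem \ref{main} for $m=0$. Let $v\in J$ be a critical value, with $k,l,p,\lambda$ as in the introduction. Choose a coordinate $z$ centred at $v$, with $\|\partial/\partial z\|=1$ at $v$, in which $f^k$ followed by the Koenigs coordinate is a multiple of $z^l$. Put $\lambda_v=\lambda^{1/l}$. Then $f^k(\lambda_vz)=f^{k+p}(z)$. By \eqref{equiv}, loops near $v$ satisfy
\begin{equation}\label{scaling}
A(\ell/\lambda_v)=d^{-p}A(\ell),\qquad d^p=|\lambda_v|^{D_c}\quad\text{if }f(c)=v .
\end{equation}

Let $U_v=\{|z|<\rho\}$ with $\rho$ small. For $\ell\subset U_v$ we have $w(\ell)=\sum_{f(c)=v}e_c\one_{e_c\nmid n(\ell)}$. For each critical point $c\in J$ put
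\[
\Xi_c(s)=e_c\int_{\ell\subset U_{f(c)},\ e_c\nmid n(\ell),\ A>0}A^s\,d\Lambda .
\]
This converges for $0<\Re s\leq1$. Indeed, \eqref{wsmall} controls short loops, and $\Lambda^T(\ell\subset U_v)$ decays exponentially in $T$.

Let $W=w\one_{A>0}$ on the loops contained in no $U_v$, and $W=0$ on the others. Let $\mathfrak m$ be the image of $W\Lambda$ under $A$. For $0<\Re s<1$, equation \eqref{FE} reads
\begin{equation}\label{split}
\Gamma(s)(d-d^s)\,\zeta_f(s)=\sum_{c\in J}\Xi_c(s)-\frac{d-1}s+E(s),
\end{equation}
where
\[
E(s)=\int_{(0,1]}t^s\,d\mathfrak m+\int_{(1,\infty)}t^s\Bigl(d\mathfrak m-(d-1)\frac{dt}t\Bigr).
\]

\medskip
\noindent\emph{Continuation.} A very small loop with $w\neq0$ is close to a critical value. If it also meets $J$, then it lies in some $U_v$. So $W$ is supported on loops whose diameter is bounded below. By Lemma \ref{accum}, $E$ is holomorphic for $-\delta<\Re s<1$.

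Let $\mathcal S_c$ be the set of loops with $\rho/|\lambda_v|\leq|\ell|<\rho$ and $e_c\nmid n(\ell)$, where $v=f(c)$. The map $\ell\mapsto\ell/\lambda_v$ preserves the loop measure. So \eqref{scaling} gives
\begin{equation}\label{geom}
\Xi_c(s)=\frac{e_c}{1-d^{-ps}}\int_{\mathcal S_c\cap\{A>0\}}A^s\,d\Lambda .
\end{equation}
The loops of $\mathcal S_c$ wind around $v$, so their diameter is bounded below. Hence the last integral is holomorphic for $-\delta<\Re s<1$. The right side of \eqref{split} is thus meromorphic in this strip, with at most a simple pole at $0$. The factor $\Gamma(s)$ absorbs this pole, so $\zeta_f$ is holomorphic at $0$.

\medskip
\noindent\emph{The local terms.} Assume from now on that $J$ is connected. A loop in $U_v$ with $n(\ell)\neq0$ separates $v$ from the points of $J$ outside $U_v$. So it meets $J$, and $A>0$ almost everywhere on $\mathcal S_c$. Define
\begin{equation}\label{defbeta}
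\beta_c=\frac1{\Lambda(\mathcal S_c)}\int_{\mathcal S_c}\log\frac{A(\ell)}{|\ell|^{D_c}}\,d\Lambda(\ell).
\end{equation}
By \eqref{scaling} this does not depend on $\rho$. In \eqref{geom}, write $A^s=|\ell|^{D_cs}(A/|\ell|^{D_c})^s$ and expand the second factor to first order in $s$. With \eqref{winding} we obtain
\begin{equation}\label{Xi}
\Xi_c(s)=\kappa_{e_c}\Bigl(\frac1{D_c\,s}+\log\rho+\frac{\beta_c}{D_c}\Bigr)+O(s).
\end{equation}

\medskip
\noindent\emph{The global term.} We have $\int_1^\infty e^{-at}dt/t=-\log a-\gamma+o(1)$. Together with Lemma \ref{change}, this gives
\begin{equation}\label{Ezero}
E(0)-(d-1)\gamma=\lim_{a\downarrow0}\Bigl[\int We^{-aT}d\Lambda+(d-1)\log a\Bigr].
\end{equation}

Let $\Omega$ be the union of the Fatou components that contain a critical value. Fix a Riemann map for each of them, and let $\Omega^q$ be the union of the images of $q\D$. Take $q<1$ so close to $1$ that $\Omega^q$ contains all the critical values outside $J$, and then take $\rho$ small. Theorem \ref{covering} applies to $\mathcal U=\Omega^q\cup\bigcup_vU_v$.

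For $q<q'<1$, apply the theorem with $\Omega^q$ and with $\Omega^{q'}$, using the same sufficiently small discs $U_v$ both times. The mass of $w\Lambda$ on $\{\ell\subset\Omega^{q'},\ \ell\not\subset\Omega^q\}$ is the difference of the two formulas, and the terms from the discs $U_v$ cancel in it. As $q'\to1$, the normalized Riemann maps of the components of $\Omega^{q'}$ and $f^{-1}\Omega^{q'}$ converge, by Carath\'eodory's theorem. So the conformal radii converge. The Blaschke products converge to limits of the same degree, so the numbers $b(V)$ converge too.

A loop with $w\neq0$ that avoids $J$ lies in $\Omega$, because the other Fatou components are simply connected and contain no critical value. As seen above, it lies in no $U_v$. Hence almost everywhere
\[
W=w\,\one_{\ell\not\subset\mathcal U}-w\,\one_{\ell\subset\Omega,\ \ell\not\subset\Omega^q}.
\]
It follows that \eqref{Ezero} is given by the formula of Theorem \ref{covering}, with the whole Fatou components in place of those of $\Omega^q$ and $f^{-1}\Omega^q$.

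For $c\in J$ of local degree $e$ we have $B=z^e$, $r_U(f(c))=\rho$ and $a_c\,r_V(c)^e=\rho$. So $c$ contributes
\[
(e+1)\log e+(1-1/e)\log a_c-6\kappa_e\log\rho
\]
to the bracket in Theorem \ref{covering}.

\medskip
\noindent\emph{Conclusion.} We have $\Gamma(s)(d-d^s)=\frac{d-1}s-(d-1)\gamma-\log d+O(s)$. Compare coefficients in \eqref{split}, using \eqref{Xi}. The poles give \eqref{value}. The constant terms give
\[
(d-1)\zeta_f'(0)=\bigl[E(0)-(d-1)\gamma-\log d\bigr]
+\sum_{c\in J}\kappa_{e_c}\Bigl[\log\rho+\frac1{D_c}\Bigl(\beta_c+\gamma+\frac{\log d}{d-1}\Bigr)\Bigr].
\]
The terms in $\log\rho$ cancel, and we obtain \eqref{derivative} with $C_0$ in place of $-\log2\pi$.

For $f=z^d$ there are two components with $b(V)=(d+1)\log d$, we have $L(f)=\log d$, and $r(0)=r(\infty)=1$. The bracket in \eqref{derivative} vanishes. Example \ref{circle} then shows that $C_0=-\log2\pi$. \qed

\begin{remark}
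Let $f$ be the Latt\`es map induced by multiplication by an integer on an elliptic curve. Then $e_c=2$ and $D_c=1$, so \eqref{value} gives $\zeta_f(0)=-\frac12$, as expected for half an Epstein zeta function. Near a critical value $\mu$ is a multiple of $dx\,dy/|z|$, and $\beta_c$ is the logarithm of this multiple up to an absolute constant. Formula \eqref{derivative} then says that $\det'\Delta_f$ is the square root of the covolume of the period lattice times the modulus of an algebraic function of the branch points. This is the form of Kronecker's limit formula.
\end{remark}

\begin{remark}
Replace $\mu$ by a smooth positive probability measure on a smooth Jordan curve. By Wang's theorem \cite{Wang}, the determinant is then $2\pi e^{I/12}$, where $I$ is the Loewner energy of the curve. For $c\neq0$ in the main cardioid, the Julia set of $z^2+c$ is a non-rectifiable Jordan curve, and its energy is infinite. Corollary \ref{units}(ii) assigns to it the regularized energy $3\log r(c)$.
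\end{remark}

\subsubsection{The case $m\geq1$}

We finish the proof of Theorem \ref{main} and prove Theorem \ref{RR}. Put $H=Z_0-e^{-mt/2}Z_m$. By Proposition \ref{trace}, $H\,dt/t$ is the image of $(1-\Re\Hol^m)\one_{A>0}\Lambda$ under $A$. In particular $Z_m\leq e^{mt/2}Z_0$, so $\zeta_{f,m}$ converges for $\Re s>1$.

Let $\Phi=\Phi_{\vf_f,m}$ be the function \eqref{defPhi}. Then
\[
\Gamma(s)\Phi(s)=\int_0^\infty Y(t)\,t^{s-1}dt,\qquad Y=Z_m-Z_0-m-\frac{mt}2(Z_0-1),
\]
and
\begin{equation}\label{Y}
Y+m-\frac{mt}2=\Bigl(e^{mt/2}-1-\frac{mt}2\Bigr)Z_0-e^{mt/2}H .
\end{equation}
The first term on the right is $O(t)$ as $t\to 0$. By Lemmas \ref{clock}(b) and \ref{accum}, $\int_0^1H(t)\,t^{-1-\delta}dt<\infty$. So $\Phi$ is holomorphic for $\Re s>-\delta$, and
\begin{equation}\label{Phi0}
\Phi(0)=-m,\qquad \Phi'(0)=-m\gamma+\int_0^1(Y+m)\frac{dt}t+\int_1^\infty Y\frac{dt}t .
\end{equation}
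Now $\zeta_{f,m}(s)=\zeta_f(s)+\frac m2s\,\zeta_f(s+1)+\Phi(s)$. With Proposition \ref{functional}, this gives the continuation of $\zeta_{f,m}$, its holomorphy at $0$, and the value $\zeta_{f,m}(0)$.

Formula \eqref{Phi0} also holds for each member $\vf_k$ of a positive smoothing, with a function $Y_k$ in place of $Y$. We claim that $\Phi'_{\vf_k,m}(0)\to\Phi'(0)$ when $J$ is connected. Away from $t=0$ the integrals converge, by Lemma \ref{spectrum} and Proposition \ref{trace}. Let $\chi$ be continuous with compact support in $[0,\infty)$ and equal to $1$ near $0$. The integral of \eqref{Y} for $\vf_k$ against $\chi(t)\,dt/t$ equals
\[
\int\chi(A_k)\Bigl[e^{mA_k/2}-1-\frac{mA_k}2-e^{mA_k/2}\bigl(1-\Re\Hol_k^m\bigr)\Bigr]d\Lambda .
\]
By Lemma \ref{clock} and dominated convergence, this tends to the same integral for $A$ and $\Hol$, taken over \emph{all} loops. A loop with $A=0$ lies in a Fatou component. That component is simply connected and the connection is flat there, so $\Hol=1$. Such loops therefore contribute nothing, and the limit is the integral of \eqref{Y} for $\vf_f$. This proves the claim.

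The Gram determinants also converge. By Proposition \ref{smoothRR} and \eqref{energy}, the number $\Phi'(0)+\log\Gram_m$ depends only on $m$. For $f=z^d$, Example \ref{circle} gives $\Phi(s)=-ms\,\zeta_\Q(s+1)$, so this number is $-m\gamma$. Since $\Phi'(0)=\zeta_{f,m}'(0)-\zeta_f'(0)-\frac m2k_f$, Theorem \ref{RR} follows. \qed

\subsubsection{Postcritically finite maps}

\begin{proof}[Proof of Corollary \ref{units}]
(i) Choose $F$ over $\overline\Q$ with $\Res F=1$. Every conjugate $f^g$ is hyperbolic and postcritically finite. Call a quantity attached to $f$ \emph{arithmetic} if its value for $f^g$ is $\frac1N\log|g(\epsilon)|$, with $N$ and $\epsilon$ independent of $g$. Such quantities form a $\Q$-vector space.

If $\tilde x\in\overline\Q^2$ lies over a preperiodic point, then $F^{k+p}(\tilde x)=\lambda F^k(\tilde x)$ for some $k,p$ and $\lambda\in\overline\Q^\times$. So $G(\tilde x)=\log|\lambda|/(d^{k+p}-d^k)$ is arithmetic. Write $\det DF(\tilde x)=\prod_j\tilde x\wedge\tilde c_j$. By \cite{DeM}, $L(f)=-\log d+\sum_jG(\tilde c_j)$, which is arithmetic.

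Each Fatou component has a centre, the unique point in it whose orbit lands on a superattracting cycle. All critical points are centres. In Riemann coordinates based at the centres, $f$ is $z^e$, so each $b(V)$ is arithmetic. At a centre $x$ we have $r(f(x))=a_x\,r(x)^{e_x}$, where $a_x$ is the canonical norm of the leading Taylor coefficient. The number $\log a_x$ is arithmetic. The product of the $e_x$ over a superattracting cycle exceeds $1$, so these relations determine every $\log r(x)$ as a rational combination of the $\log a_y$. Now apply \eqref{derivative}.

(ii) Here $L(f)=\log d$ and $r(\infty)=1$. The function $G(1,z)$ vanishes on the filled Julia set, so the canonical metric is Euclidean there. The two critical components have $b(V)=(d+1)\log d$, and $r(0)^d=r(c)$. So \eqref{derivative} gives $\zeta_f'(0)=-\log2\pi-\frac16(1+\frac1d)\log r(c)$.

(iii) Put $c_j=f^j(0)$. Following the cycle gives $r(0)=r(c)\prod_{j=1}^{n-1}|2c_j|$. Since $r(c)=r(0)^2$, we get $r(c)=\prod|2c_j|^{-2}$, and the formula follows from (ii).

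The $c_j$ are algebraic integers, because $f^n(0)$ is a monic integral polynomial in $c$. Suppose that $0<j<n$ and $|c_j|<1$ at some finite place. The polynomial $f^j(z)-c_j$ has integral coefficients and is divisible by $z^2$. So $|f^{jk}(0)|=|c_j|\neq0$ for all $k\geq1$, which is false for $k=n$. Hence the $c_j$ are units. This fact is classical; see \cite{MS} for dynamical units.
\end{proof}

\subsubsection{Maps that are not subhyperbolic}

\begin{proof}[Proof of Proposition \ref{sharp}]
The Julia set is connected, and $c$ is the only critical value in it. The decomposition \eqref{split} does not use \eqref{scaling}, so it holds with $U_c$ a small Euclidean disc about $c$. Writing $\Xi$ for the local term, it gives
\[
\zeta_f(s)=(1+O(s))\bigl(s\,\Xi(s)-1\bigr)+O(s)\qquad(s\downarrow0).
\]

Fix a small $r_1>0$. Let $k_j$ be the first $k$ with $2^{-j}\rho\,|(f^k)'(c)|\geq r_1$. By expansion, $f^{k_j}$ is univalent with uniformly bounded distortion on the disc of radius $2^{1-j}\rho$ about $c$.

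Let $\mathcal S_j$ be the set of loops with odd winding number about $c$ and $2^{-j-1}\rho\leq\max_\ell|z-c|<2^{-j}\rho$. By \eqref{winding}, $2\Lambda(\mathcal S_j)=\frac14\log2$. The map $f^{k_j}$ preserves the loop measure on $\mathcal S_j$. The image loops meet $J$, lie in a disc of radius $O(r_1)$, and have diameter bounded below. By Lemmas \ref{clock} and \ref{accum}, the integral of $A+A^{-\delta}$ over them is bounded uniformly in $j$. Now $|A^s-1|\lesssim s(A+A^{-\delta})$ for small $s>0$, so \eqref{equiv} gives
\[
\Xi(s)=\frac{\log2}4\,(1+O(s))\sum_{j\geq0}2^{-sk_j}.
\]
We have $\#\{j:k_j\leq k\}=\log_2|(f^k)'(c)|+O(1)$. By Karamata's Abelian and Tauberian theorems, $s\,\Xi(s)$ converges if and only if $\chi$ exists. Its limit is then $\chi/(4\log2)$.

For the last assertion, start from $z^2+i$. Its two fixed points are repelling, lie outside the finite postcritical set, and have multipliers of different moduli. Take small discs about them. Inverse branches of a high iterate map each disc compactly into each disc. They define an expanding Cantor set that contains both fixed points, and this set moves holomorphically for $c$ near $i$.

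Choose a point of this set whose itinerary alternates between the two discs, in blocks whose successive length ratios tend to infinity. It has no Lyapunov exponent, for any $c$ near $i$. Since $i$ lies on the boundary of the Mandelbrot set, the functions $c\mapsto f_c^k(0)$ do not form a normal family near $i$. Apply Montel's theorem to three distinct points of the moving orbit. It gives $c$ and $k$ such that $f_c^k(0)$ lies on this orbit.
\end{proof}

\section{Appendix}

Let $\xi_t$ be Brownian motion with generator $\nabla^2$. Its law is $\PP_x$ and its expectation is $\E_x$. We pass from paths to loops by the following observation.

\begin{quote}
(B) On the time interval $[0,3T/4]$, the measure $\PP_x^T$ has density $p_{T/4}(\xi_{3T/4},x)\lesssim1+1/T$ with respect to $\PP_x$. Moreover $\PP_x^T$ is invariant under time reversal.
\end{quote}

\subsection{On the clock and the holonomy of an admissible metric}

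\begin{proof}[Proof of Lemma \ref{clock}]
For a smooth function $u$, let $M^u$ be the martingale part of $u(\xi_t)$. Let $N^u$ be the Stratonovich integral of $*du$ along $\xi$. Since $*du$ is coclosed, $N^u$ is a martingale. Both have bracket $2\int_0^t|\nabla u|^2(\xi_s)\,ds$. It\^o's formula for $u^2$ gives, for any bounded stopping time $t$,
\begin{equation}\label{ito}
\E_x\langle M^u\rangle_t\leq\|u\|_\infty^2+2\|u\|_\infty\,\E_x\int_0^t|\nabla^2u|(\xi_s)\,ds .
\end{equation}
For smooth $\vf$ we have $\nu/\omega=1+2\nabla^2\vf$. So the clock of a path is
\begin{equation}\label{Aito}
A_t=t+2\bigl(\vf(\xi_t)-\vf(\xi_0)-M_t^\vf\bigr),\qquad \E_xA_t\leq t+4\|\vf\|_\infty .
\end{equation}
The holonomy of a loop is its Fubini--Study holonomy times $e^{\pm iN^\vf}$.

(a) Apply \eqref{ito} to $u=\vf_k-\vf_l$, for which $2|\nabla^2u|\leq(\nu_k+\nu_l)/\omega$. By Doob's inequality, $M^{\vf_k}$ and $N^{\vf_k}$ converge in $L^2$, locally uniformly in $t$ and uniformly in $x$. The limits do not depend on the smoothing. So the clocks converge to a continuous additive functional $A_t$.

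Applying (B) to the two halves of a loop gives convergence in $\Lambda^T$-measure. Along a fixed, sufficiently fast subsequence the convergence holds almost everywhere, and this defines $A$ and $\Hol$ on unparametrized loops. The heat flow smoothing converges in $C^\infty_{\rm loc}$ off the support of $\nu$, which gives the last assertion of (a). The argument for \eqref{equiv} applies in the same way to paths.

(c) By \eqref{ito} with $u=\vf$ and by \eqref{Aito}, $\E_x(A_t-t)^2\lesssim1+t$. Apply (B) to the two halves of the loop.

(b) It suffices to prove uniform bounds for smooth $\vf$. For $t\leq1$, the Gaussian bound for the heat kernel gives
\[
\E_xA_t=4\pi\int_0^t\!\!\int p_s(x,y)\,d\nu(y)\,ds\lesssim t^{\alpha/2},\qquad \int\E_xA_t\,dv(x)=4\pi t .
\]
By the Markov property, $\E_xA_t^2\leq2\,\E_xA_t\cdot\sup_y\E_yA_t$. With (B), this gives the first two bounds.

For the third, we may assume that $T$ is small. Put $r=T^{1/2-\eta}$ with $\eta=\alpha/20$, and $\mathsf m(x)=\nu(\B(x,2r))$. In a stereographic coordinate centred at $x$, let
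\[
u(y)=\int_{\B(x,2r)}\log|y-z|\,d\nu(z).
\]
On $\B(x,2r)$ we have $dd^cu=\nu$ and
\[
|u|\lesssim\int_0^1\min(\mathsf m(x),t^\alpha)\,\frac{dt}t\lesssim\mathsf m(x)^{3/4}.
\]
A loop contained in $\B(x,r)$ has holonomy $e^{\pm iN^u}$. Stop the path when it leaves this ball. Since $u$ is subharmonic, the expectation on the right of \eqref{ito} is at most $2\|u\|_\infty$. So the stopped martingale $N^u$ has second moment $O(\mathsf m(x)^{3/2})$. By (B) and \eqref{gauss},
\[
\PP_x^T(1-\Re\Hol^m)\lesssim T^{-1}\bigl(\mathsf m(x)^{3/2}+e^{-cT^{-2\eta}}\bigr).
\]
Finally $\int\mathsf m^{3/2}dv\lesssim r^{2+\alpha/2}$, and $T^{-1}r^{2+\alpha/2}$ is a positive power of $T$.
\end{proof}

\subsection{On the time spent on the Julia set}

\begin{proof}[Proof of Lemma \ref{accum}]
We first show that, for some $\delta_0>0$,
\begin{equation}\label{path}
\PP_y(A_T\leq t)\lesssim t^{\delta_0}(1+1/T)\qquad(y\in J,\ 0<t\leq1).
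\end{equation}

Let $y\in J$, and let $\tau$ be the exit time from $\B(y,r_0)$, where we may take $r_0$ small. Then $\E_xA_\tau$ is the Green potential of $4\pi\mu$ in this ball. It is bounded above uniformly in $x$ and $y$. At $x=y$ it is bounded below uniformly in $y$, because $\mu$ has compact support $J$. By the Markov property $\E_yA_\tau^2$ is bounded. The Paley--Zygmund inequality gives $c_0>0$ with $\PP_y(A_\tau\geq c_0)\geq c_0$ for all $y\in J$.

Fix $k$. A \emph{trial} from $y\in J$ runs the path until it leaves the component of $f^{-k}(\B(f^k(y),r_0))$ that contains $y$. The image of this path under $f^k$ is a time-changed Brownian motion, stopped on leaving $\B(f^k(y),r_0)$. By \eqref{equiv} for paths, the trial adds at least $c_0d^{-k}$ to the clock with probability at least $c_0$. By (ES), the path stays within $C\theta_0^k$ of $y$ during the trial.

After a trial, wait until the path meets $J$ again. Julia sets are uniformly perfect \cite{MR}. Equivalently, $J\cap\B(y,r)$ has capacity $\gtrsim r$ for all $y\in J$ and small $r$ \cite{Pom}. So a path at distance $r$ from $y$ meets $J$ before reaching distance $4r$ with probability bounded below. Iterating over scales, the path returns to $J$ before reaching distance $\theta_0^{k/2}$ from $y$, except with probability $O(\theta_1^k)$ for some $\theta_1<1$.

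Perform $k$ trials in succession. By the strong Markov property, outside an event of probability $(1-c_0)^k+O(k\theta_1^k)$, some trial succeeds and all the trials end before the path leaves $\B(y,k\theta_0^{k/2})$. The probability that the path stays in this ball up to time $T$ is $O(k^2\theta_0^k/T)$. Hence
\[
\PP_y(A_T<c_0d^{-k})\lesssim\theta_2^k(1+1/T)
\]
for some $\theta_2<1$. This is \eqref{path}.

A loop that meets $J$ does so during its first half, possibly after time reversal. Apply (B), and then \eqref{path} to the interval of length $T/4$ after the first hit. We obtain
\[
\Lambda^T(\ell\cap J\neq\emptyset,\ A\leq t)\lesssim t^{\delta_0}(1+1/T)^2 .
\]
Letting $t\to0$ and using Lemma \ref{clock}(a) gives the last assertion of the lemma. With Lemma \ref{clock}(c) we also get
\[
\int_{\ell\cap J\neq\emptyset,\ A\leq t}W\,d\Lambda\lesssim
\int_0^1\min\bigl(T^\beta,t^{\delta_0}T^{-2}\bigr)\frac{dT}T+\int_1^\infty\min\bigl(t^{\delta_0},T^{-1}\bigr)\frac{dT}T
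\lesssim t^{\delta_1}
\]
for some $\delta_1>0$. Any positive $\delta<\delta_1$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS} M.~Ang, M.~Park, J.~Pfeffer and S.~Sheffield. Brownian loops and the central charge of a Liouville random surface. arXiv:2005.11845.

\bibitem{BGS} J.-M.~Bismut, H.~Gillet and C.~Soul\'e. Analytic torsion and holomorphic determinant bundles I--III. \emph{Comm. Math. Phys.} 115, 1988.

\bibitem{CJY} L.~Carleson, P.~W.~Jones and J.-C.~Yoccoz. Julia and John. \emph{Bol. Soc. Brasil. Mat.} 25, 1994.

\bibitem{CTT} J.~P.~Chen, A.~Teplyaev and K.~Tsougkas. Regularized Laplacian determinants of self-similar fractals. arXiv:1610.10062.

\bibitem{DeM} L.~DeMarco. Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity. \emph{Math. Ann.} 326, 2003.

\bibitem{DGV} G.~Derfel, P.~Grabner and F.~Vogl. The zeta function of the Laplacian on certain fractals. arXiv:math/0508315.

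\bibitem{DS} T.-C.~Dinh and N.~Sibony. Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings. In \emph{Holomorphic dynamical systems}, Lecture Notes in Math. 1998, Springer, 2010.

\bibitem{GSZ} H.~Gillet and C.~Soul\'e. Analytic torsion and the arithmetic Todd genus, with an appendix by D.~Zagier. \emph{Topology} 30, 1991.

\bibitem{Haj} M.~Hajli. Sur la fonction Z\^eta associ\'ee au Laplacien singulier $\Delta_{\overline{\OO(m)}_\infty}$. arXiv preprint, January 2013.

\bibitem{Kal} V.~Kalvin. On determinants of Laplacians on compact Riemann surfaces equipped with pullbacks of conical metrics by meromorphic functions. \emph{J. Geom. Anal.} 29, 2019.

\bibitem{KN} M.~Kesseb\"ohmer and A.~Niemann. Spectral dimensions of Kre\u{\i}n--Feller operators in higher dimensions. arXiv:2202.05247.

\bibitem{KK} A.~Kokotov and D.~Korotkin. Tau-functions on Hurwitz spaces. \emph{Math. Phys. Anal. Geom.} 7, 2004.

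\bibitem{LW} G.~F.~Lawler and W.~Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128, 2004.

\bibitem{LeJ} Y.~Le Jan. \emph{Markov paths, loops and fields}. Lecture Notes in Math. 2026, Springer, 2011.

\bibitem{MR} R.~Ma\~n\'e and L.~F.~da Rocha. Julia sets are uniformly perfect. \emph{Proc. Amer. Math. Soc.} 116, 1992.

\bibitem{Mil} J.~Milnor. \emph{Dynamics in one complex variable}. Third edition, Princeton University Press, 2006.

\bibitem{Mor} C.~Morpurgo. The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem{MS} P.~Morton and J.~H.~Silverman. Periodic points, multiplicities, and dynamical units. \emph{J. Reine Angew. Math.} 461, 1995.

\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.} 80, 1988.

\bibitem{Pom} Ch.~Pommerenke. Uniformly perfect sets and the Poincar\'e metric. \emph{Arch. Math.} 32, 1979.

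\bibitem{RS} D.~B.~Ray and I.~M.~Singer. Analytic torsion for complex manifolds. \emph{Ann. of Math.} 98, 1973.

\bibitem{Ste} J.~Steiner. A geometrical mass and its extremal properties for metrics on $S^2$. \emph{Duke Math. J.} 129, 2005.

\bibitem{ST} B.~Steinhurst and A.~Teplyaev. Existence of a meromorphic extension of spectral zeta functions on fractals. arXiv:1011.5485.

\bibitem{Wang} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218, 2019.

\bibitem{WX} Y.~Wang and Y.~Xue. The Brownian loop measure on Riemann surfaces and applications to length spectra. arXiv:2406.09108.

\bibitem{Zh} S.~Zhang. Small points and adelic metrics. \emph{J. Algebraic Geom.} 4, 1995.

\end{thebibliography}

\end{document}
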